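\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbf h}
\newcommand{\Y}{Y_*^{\nu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\pf}{\noindent{\bf Proof\ }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE A short proof of the Jacobi identity for\\[4pt]
relative twisted vertex operators}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong and Lepowsky proved a generalized twisted Jacobi identity for the
relative vertex operators attached to an isometry of a rational lattice.
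We give a short, self-contained proof in the same generality. Every term of
the identity satisfies the same two linear recursions, so it suffices to
treat a pair of vectors with no Heisenberg factors. The quadratic operator
$\Delta_z$ enters through a single commutator. Neither the untwisted Jacobi
identity nor the general theory of vertex algebras is used.
\end{abstract}

\section{Introduction}

Twisted vertex operators for an even lattice with an isometry $\nu$ were
constructed in [L] and [FLM1]. Their definition involves the exponential of a
quadratic operator $\Delta_z$, and the case $\nu=-1$ is part of the
construction of the moonshine module [FLM2]. Dong and Lepowsky [DL2] extended
the construction to rational lattices $L$, relative to a subspace $\h_*$ of
$\C\otimes L$. Their main theorem ([DL2], Theorem 5.2) is a Jacobi identity
for these operators. It contains the identity for even lattices, the
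untwisted identity of [DL1] and an identity of Husu [Hu].

The proof in [DL2], modeled on Chapter 9 of [FLM2], computes both sides. The
two vectors are replaced by generating functions in arbitrarily many
auxiliary variables. The action of $e^{\Delta_z}$, the two products and the
iterate are found in closed form, and denominators are cleared monomial by
monomial so that the results can be compared. Other approaches are known when
$\h_*=0$ and the fields are mutually local. Roitman [R] and Bakalov and Kac
[BK] treat integral lattices, and Doyon [D] treats the Heisenberg algebra.
These rest on the vertex algebra structure of the untwisted space and on
general theorems about twisted modules or local systems of twisted fields
(cf.\ [Li]). A Hopf-algebraic description of $e^{\Delta_z}$ is given in [AB].
For the full theorem we know of no earlier proof other than that of [DL2].

In this paper we prove the identity without computing any of its terms on
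general vectors. One commutator with $\Delta_z$ tells us how to remove a
factor $h(-n)$ from the argument of a twisted vertex operator. It follows
that the two products and the iterates obey the same recursions, up to
substitutions of variables. These are exactly the substitutions made by the
$\delta$-functions in the identity. Induction then leaves only two vectors
from the group algebra of the lattice. For these the theorem is the
three-term $\delta$-function identity multiplied by one operator. Thus the
multi-point formulas and the clearing of denominators disappear, and no
structure theory takes their place.

Several of the ideas are old. The recursions are Ward identities for the
Heisenberg currents. Their use in reducing correlation functions to highest
weight vectors, where a differential equation takes over, goes back to [KZ]
and [TK]; see [BHO] and [FS] for twisted currents. For a twisted module,
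formula (\ref{normal}) below is a known consequence of the Jacobi identity
([BK], Section 3.2), and in [Li] and [R] a formula of this kind defines the
products of twisted fields. The proof of (\ref{base2}) is close to that of
Lemma 4.3 of [BK]. Our contribution is to obtain (\ref{normal}) directly from
$\Delta_z$ and to run the recursions on the Jacobi identity itself, where
integrality and locality play no part.

Section 2 fixes the data. In Section 3 we recall the operators and compute
the commutator with $\Delta_z$. Section 4 contains the recursions and their
initial values, and Section 5 contains the theorem.

\section{The setting}

We use the data of [DL2]. Fix positive integers $p\mid q$ and a primitive
$q$th root of unity $\omega_q$, and put $\omega=\omega_q^{q/p}$.

\medskip
2.1. $L$ is a lattice with a nondegenerate symmetric $\Q$-valued form
$\ip{\cdot}{\cdot}$, and $\nu$ is an isometry of $L$ with $\nu^p=1$.

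\medskip
2.2. $\hat L$ and $\hat L_\nu$ are central extensions of $L$ by a cyclic
group $\langle\kappa\rangle$ of order $q$, with projections $a\mapsto\bar a$
and $\nu$-invariant commutator maps $c_0,c_0^\nu:L\times L\to\Z/q\Z$. They
share an underlying set. The product $a\times b$ in $\hat L$ and the product
$ab$ in $\hat L_\nu$ satisfy
$a\times b=\kappa^{\epsilon_0(\bar a,\bar b)}ab$, with $\epsilon_0$ bilinear.
An automorphism $\hat\nu$ of $\hat L$ lifts $\nu$ and fixes $\kappa$. Put
$c_\nu=\omega_q^{c_0^\nu}$ and $\epsilon_2=\omega_q^{\epsilon_0}$.

\medskip
2.3. $\h_*$ is a nondegenerate $\nu$-stable subspace of $\h=\C\otimes_\Z L$,
and $h\mapsto h'$ is the orthogonal projection onto $\h_*^\perp$. The
component of $h$ in the $\omega^k$-eigenspace $\h_{(k)}$ of $\nu$ is
\begin{equation}\label{proj}
h_{(k)}=\frac1p\sum_{r=0}^{p-1}\omega^{-kr}\nu^rh .
\end{equation}

2.4. $T=\coprod_\gamma T_\gamma$, with $\gamma\in\h_{(0)}\cap\h_*^\perp$, is
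an $\hat L_\nu$-module on which $\kappa$ acts as $\omega_q$, and
$aT_\gamma\subset T_{\gamma+\bar a'_{(0)}}$. For $h\in\h_{(0)}$, the
operators $h$ and $z^h$ act on $T_\gamma$ as $\ip h\gamma$ and
$z^{\ip h\gamma}$.

\medskip
Powers of complex numbers are taken on the principal branch. For
$\alpha,\beta\in L$ set
\begin{gather}
\sigma(\alpha)=2^{\ip{\nu^{p/2}\alpha'}{\alpha'}}
\prod_{0<r<p/2}(1-\omega^{-r})^{\ip{\nu^r\alpha'}{\alpha'}},\qquad
\epsilon_1(\alpha,\beta)=\prod_{0<r<p}(1-\omega^{-r})^{\ip{\nu^r\alpha'}{\beta'}},
\label{sigma}\\
\tau(\alpha,\beta)=\frac{\sigma(\alpha)\sigma(\beta)\epsilon_1(\alpha,\beta)}
{\sigma(\alpha+\beta)\epsilon_2(\alpha,\beta)},\label{tau}
\end{gather}
where the power of $2$ is omitted for odd $p$. All we use about $\sigma$ is
that it is $\nu$-invariant and never zero. Binomials in formal variables are
expanded in nonnegative integral powers of the second summand.

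\section{Relative untwisted and twisted vertex operators}

Let $\C\{L\}=\C[\hat L]/(\kappa-\omega_q)$, and let $\iota(a)$ be the image
of $a\in\hat L$. The untwisted space is $V_L=M(1)\otimes\C\{L\}$ and the
twisted space is $V_L^T=S[\nu]\otimes T$. For $h\in\h$ they carry operators
$h(n)$, $n\in\Z$, and $h^\nu(m)=(h_{(pm)})^\nu(m)$, $m\in\frac1p\Z$,
respectively, with
\[
[h(m),g(n)]=m\ip hg\delta_{m+n,0},\qquad
[h^\nu(m),g^\nu(n)]=m\ip{h_{(pm)}}g\delta_{m+n,0}.
\]
Here $M(1)$ and $S[\nu]$ are the symmetric algebras on the negative modes, a
mode of index $-m$ having degree $m$. The positive modes kill $\C\{L\}$ and
$T$. The zero modes are given by $h(0)\iota(a)=\ip{h'}{\bar a}\iota(a)$ and
$h^\nu(0)=h_{(0)}$. The map $\hat\nu$ acts on $V_L$ by
$\hat\nu\iota(a)=\iota(\hat\nu a)$ and $\hat\nu h(n)=(\nu h)(n)\hat\nu$.

Identities between series of operators on $V_L^T$ are read on {\em matrix
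coefficients}. That is, we apply the series to a vector, and then apply a
linear functional which vanishes in all sufficiently large degrees. Only
finitely many negative modes on the far left, and finitely many positive
modes on the far right, contribute to a matrix coefficient.

Put $h(z)=\sum h(n)z^{-n-1}$ and $h^\nu(z)=\sum h^\nu(m)z^{-m-1}$. For such a
series $A$, let $A^-$ collect the negative modes and $A^+$ the others. For
any series of operators $X$, write $\no{AX}=A^-X+XA^+$.

For $a\in\hat L$ and $\alpha=\bar a'$, set
\begin{gather}
E^\pm(\alpha,z)=\exp\Bigl(-\sum_{\pm m>0}\frac{\alpha^\nu(m)}{m}z^{-m}\Bigr),
\qquad d_\alpha=\tfrac12\ip{\alpha_{(0)}-\alpha}{\alpha},\qquad
\lambda_\alpha=\alpha_{(0)}+d_\alpha,\nonumber\\
\Y(a,z)=p^{-\ip\alpha\alpha/2}\sigma(\bar a)
E^-(\alpha,z)E^+(\alpha,z)\,a\,z^{\lambda_\alpha}.\label{Ya}
\end{gather}
The normally ordered operators $W_*(v,z)$, $v\in V_L$, are determined by
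\begin{equation}\label{W}
W_*(\iota(a),z)=\Y(a,z),\qquad
W_*(h^-(s)v,z)=\no{(h')^\nu(z+s)W_*(v,z)}.
\end{equation}
Define constants $c_{mnr}$, for $r\in\Z/p\Z$, by
\[
\sum_{m,n\ge0}c_{mnr}x^my^n=\frac12\log
\frac{(1+x)^{1/p}-\omega^{-r}(1+y)^{1/p}}{1-\omega^{-r}}\quad(r\ne0),
\qquad c_{mn0}=-\sum_{r\ne0}c_{mnr}.
\]
Let $\{\xi_j\}$ be an orthonormal basis of $\h_*^\perp$. The {\em relative
twisted vertex operators} are
\begin{equation}\label{Y}
\Y(v,z)=W_*(e^{\Delta_z}v,z),\qquad
\Delta_z=\sum_{m,n\ge0}\sum_{r,j}c_{mnr}(\nu^{-r}\xi_j)(m)\xi_j(n)z^{-m-n}.
\end{equation}
Since $c_{00r}=0$, we have $\Y(\iota(a),z)=\Y(a,z)$. The {\em relative
untwisted vertex operators} $Y_*(v,z)$ on $V_L$ are the case $p=1$,
$\hat L_\nu=\hat L$, $T=\C\{L\}$ of this definition.

From now on $h$ denotes any vector in $\h_*^\perp\cap\h_{(k)}$, where
$0\le k<p$, and $\mu=k/p$. The series
\[
H(x)=x^\mu h^\nu(x)=\sum_{n\in\Z}h^\nu(\mu+n)x^{-n-1}
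\]
has only integral powers of $x$. For a Laurent series $f(t)=\sum f_nt^n$, let
$h[f]=\sum f_nh(n)$, an operator on $V_L$. Thus $h^-(s)=h[(t-s)^{-1}]$ and
$h^+(s)=h[(s-t)^{-1}]$. Set
\[
h_z^-(s)=h\Bigl[\frac{(z+t)^\mu}{t-s}\Bigr],\qquad
h_z^+(s)=h\Bigl[\frac{(z+t)^\mu}{s-t}\Bigr],\qquad
\rho_z(s,t)=\frac{(z+t)^\mu-(z+s)^\mu}{t-s}.
\]
Then $h_z^+(s)v$ is a polynomial in $s^{-1}$, $\rho_z$ is a power series in
$s$ and $t$, and
\begin{equation}\label{split}
h_z^\pm(s)=(z+s)^\mu h^\pm(s)\mp h[\rho_z(s,t)].
\end{equation}
We shall also use an identity of rational functions in $x^{1/p}$ and
$y^{1/p}$:
\begin{equation}\label{pf}
\sum_{r=0}^{p-1}\omega^{kr}\frac{\partial}{\partial x}
\log(x^{1/p}-\omega^{-r}y^{1/p})=\frac{(y/x)^{k/p}}{x-y}.
\end{equation}
It holds because both sides expand to $x^{-1}\sum_{n\ge0}(y/x)^{n+k/p}$.

\begin{prop}\label{one}
For $v\in V_L$ and $m\in\mu+\Z$,
\begin{gather}
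[h^\nu(m),\Y(v,z)]=\Y(h[(z+t)^m]v,z),\label{comm}\\
[H^+(x),\Y(v,z)]=\Y(h_z^+(x-z)v,z),\label{commp}\\
[\Y(v,z),H^-(x)]=\Y(h_z^+(-z+x)v,z),\label{commm}\\
\no{H(z+s)\Y(v,z)}=\Y(h_z^-(s)v,z).\label{normal}
\end{gather}
\end{prop}

\pf The operator $\Delta_z$ commutes with $h(n)$ for $n\ge0$, so it is enough
to prove (\ref{comm}) for $W_*$. For $v=\iota(a)$ both sides are
$\ip h{\bar a}z^m\Y(a,z)$. By (\ref{W}) the formula passes from $v$ to
$g^-(s)v$ for $g\in\h$, since
\[
[h^\nu(m),(g')^\nu(z+s)]=m\ip hg(z+s)^{m-1}=[h[(z+t)^m],g^-(s)].
\]
Multiplying (\ref{comm}) by $x^{\mu-m-1}$ and summing over $m\ge0$, or over
$m<0$, gives (\ref{commp}) and (\ref{commm}).

The generating function shows that $c_{mnr}=c_{n,m,-r}$. Hence for integers
$m>0$,
\[
[\Delta_z,h(-m)]=2m\sum_{n,r}c_{mnr}\omega^{kr}h(n)z^{-m-n}.
\]
Put $x=z+s$ and $y=z+t$. Using (\ref{pf}) for $k$ and for $0$, we get
\[
[\Delta_z,h^-(s)]
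=h\Bigl[\sum_{r\ne0}(\omega^{kr}-1)\frac{\partial}{\partial x}
\log(x^{1/p}-\omega^{-r}y^{1/p})\Bigr]
=-(z+s)^{-\mu}h[\rho_z(s,t)].
\]
This commutes with $\Delta_z$, so by (\ref{split}),
\begin{equation}\label{key}
(z+s)^\mu h^-(s)\,e^{\Delta_z}=e^{\Delta_z}\,h_z^-(s).
\end{equation}
Apply (\ref{key}) to $v$ and then apply $W_*(\cdot,z)$. By (\ref{W}) the
result is (\ref{normal}). \qed

The operator $\Delta_z$ will not appear in any further computation.

\section{Products and iterates}

For a bilinear function $\Phi(u,v)$ whose values are series of operators on
$V_L^T$, consider the recursions
\begin{align}
\no{H(z_1+s)\Phi(u,v)}&=\Phi(h_{z_1}^-(s)u,v)-\Phi(u,h_{z_2}^+(z_0+s)v),
\label{R1}\\
\no{H(z_2+s)\Phi(u,v)}&=\Phi(u,h_{z_2}^-(s)v)-\Phi(h_{z_1}^+(-z_0+s)u,v).
\label{R2}
\end{align}
Each power of $s$ gives finite linear relations among matrix coefficients of
$\Phi$, with coefficients in the ring
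$R=\C[z_0^{\pm1},z_1^{\pm1/p},z_2^{\pm1/p}]$.

\begin{prop}\label{two}
Each of the following functions satisfies {\rm(\ref{R1})} and
{\rm(\ref{R2})}, once the indicated substitution is made in the coefficients:
\[
\begin{array}{rll}
{\rm(i)}&\Y(u,z_1)\Y(v,z_2),&z_0=z_1-z_2;\\[2pt]
{\rm(ii)}&\Y(v,z_2)\Y(u,z_1),&z_0=-z_2+z_1;\\[2pt]
{\rm(iii)}&I_r(u,v)=\Y(Y_*(\hat\nu^ru,z_0)v,z_2),\quad&
z_1^{1/p}=\omega^{-r}(z_2+z_0)^{1/p}.
\end{array}
\]
\end{prop}

\pf (i) For $A=\Y(u,z_1)$ and $B=\Y(v,z_2)$ we have
\[
\no{H(x)(AB)}=(\no{H(x)A})B-A[H^+(x),B]=A(\no{H(x)B})-[A,H^-(x)]B.
\]
Put $x=z_1+s$ in the middle expression and $x=z_2+s$ in the last, and use
(\ref{commp})--(\ref{normal}).

(ii) Exchanging $(u,z_1)$ with $(v,z_2)$ and $z_0$ with $-z_0$ exchanges the
two recursions, so this follows from (i).

(iii) First let $r=0$, so that $z_1=z_2+z_0$, and put $X=Y_*(u,z_0)$. The case
$p=1$ of (\ref{normal}), (\ref{commm}) and (\ref{comm}) gives, for a
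polynomial $f$,
\begin{align*}
h^-(z_0+s)X&=Y_*(h^-(s)u,z_0)-Xh^+(z_0+s),\\
h^-(s)X&=Xh^-(s)-Y_*(h^+(-z_0+s)u,z_0),\\
h[f(t)]X&=Y_*(h[f(z_0+t)]u,z_0)+Xh[f(t)].
\end{align*}
We may take $f(t)=\rho_{z_2}(y,t)$, since each power of $z_2$ in it has a
polynomial coefficient. Then $f(z_0+t)=\rho_{z_1}(y-z_0,t)$. Add the third
line with $y=z_0+s$ to $(z_1+s)^\mu$ times the first. Likewise add the third
line with $y=s$ to $(z_2+s)^\mu$ times the second. By (\ref{split}) we obtain
\begin{align*}
h_{z_2}^-(z_0+s)Xv&=Y_*(h_{z_1}^-(s)u,z_0)v-Xh_{z_2}^+(z_0+s)v,\\
h_{z_2}^-(s)Xv&=Xh_{z_2}^-(s)v-Y_*(h_{z_1}^+(-z_0+s)u,z_0)v.
\end{align*}
For each power of $s$, these are lower truncated series in $z_0$ with
coefficients in $V_L[z_2^{\pm1/p}]$. So we may apply $\Y(\cdot,z_2)$. Using
(\ref{normal}) on the left sides, we get (\ref{R1}) and (\ref{R2}).

For general $r$, replace $u$ by $\hat\nu^ru$ and use
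$h(n)\hat\nu^r=\omega^{-kr}\hat\nu^rh(n)$. The factor $\omega^{-kr}$ is the
one required, because $z_1^{1/p}\mapsto\omega^{-r}z_1^{1/p}$ multiplies
$h_{z_1}^\pm$ by $\omega^{-kr}$ and fixes $H(z_1+s)$. \qed

We turn to the initial values. Fix $a,b\in\hat L$, put $\alpha=\bar a'$ and
$\beta=\bar b'$, and set
\begin{align}
F_{(\bar a,\bar b)}(z_1,z_2)&=\prod_{r=0}^{p-1}
(z_1^{1/p}-\omega^{-r}z_2^{1/p})^{-\ip{\nu^r\alpha}\beta},\label{F}\\
N_{a,b}(z_1,z_2)&=p^{-\ip\alpha\alpha/2-\ip\beta\beta/2}
\sigma(\bar a)\sigma(\bar b)\,E^-(\alpha,z_1)E^-(\beta,z_2)\nonumber\\
&\qquad\cdot E^+(\alpha,z_1)E^+(\beta,z_2)\,ab\,
z_1^{\lambda_\alpha}z_2^{\lambda_\beta}.\label{N}
\end{align}
Every matrix coefficient of $N_{a,b}$ is a finite sum of monomials. As in
[DL2], the expression $((z_2+z_0)^{1/p}-\omega^{-r}z_2^{1/p})^c$ is expanded
in increasing powers of $z_0$, with leading term
\begin{equation}\label{lead}
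p^{-c}z_2^{c/p-c}z_0^c\quad(r=0),\qquad
(1-\omega^{-r})^cz_2^{c/p}\quad(0<r<p).
\end{equation}

\begin{lemma}\label{base}
We have
\begin{gather}
\begin{aligned}
N_{a,b}(z_1,z_2)&=F_{(\bar a,\bar b)}(z_1,z_2)\Y(a,z_1)\Y(b,z_2)\\
&=c_\nu(\bar a,\bar b)F_{(\bar b,\bar a)}(z_2,z_1)\Y(b,z_2)\Y(a,z_1),
\end{aligned}\label{base1}\\
N_{a,b}(z_2+z_0,z_2)=\tau(\bar a,\bar b)F_{(\bar a,\bar b)}(z_2+z_0,z_2)
I_0(\iota(a),\iota(b)).\label{base2}
\end{gather}
\end{lemma}

\pf Moving $E^+(\alpha,z_1)$ past $E^-(\beta,z_2)$, and
$z_1^{\lambda_\alpha}$ past $b$, produces the factor
\[
z_1^{\ip{\alpha_{(0)}}\beta}\exp\Bigl(-\sum_{m>0}
\frac{\ip{\alpha_{(pm)}}\beta}{m}(z_2/z_1)^m\Bigr),
\]
which is $F_{(\bar a,\bar b)}(z_1,z_2)^{-1}$ by (\ref{proj}). Together with
$ab=c_\nu(\bar a,\bar b)ba$, this proves (\ref{base1}).

For (\ref{base2}), put $z_1=z_2+z_0$, $F=F_{(\bar a,\bar b)}(z_2+z_0,z_2)$
and $I=I_0(\iota(a),\iota(b))$. Setting $s=0$ in (\ref{R1}) and dividing by
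$z_1^\mu$ gives
\[
I_0(h(-1)\iota(a),\iota(b))=\no{h^\nu(z_1)I}
-\frac{\mu\ip h\alpha}{z_1}I+\frac{(z_2/z_1)^\mu}{z_0}\ip h\beta I.
\]
Sum this over $h=\alpha_{(k)}$, $0\le k<p$. The left side becomes
$\partial I/\partial z_0$, because
$Y_*(\alpha(-1)\iota(a),z_0)=\frac{d}{dz_0}Y_*(a,z_0)$ by (\ref{Ya}) and
(\ref{W}). Pairing $k$ with $p-k$ shows that
$-\sum_k\frac kp\ip{\alpha_{(k)}}\alpha=d_\alpha$. By (\ref{pf}), the last
term sums to $-F^{-1}(\partial F/\partial z_0)I$. Thus $X=FI$ satisfies
\begin{equation}\label{ode}
\frac{\partial X}{\partial z_0}=\no{\alpha^\nu(z_2+z_0)X}
+\frac{d_\alpha}{z_2+z_0}X.
\end{equation}
Differentiating (\ref{N}) shows that $N_{a,b}(z_2+z_0,z_2)$ satisfies
(\ref{ode}) as well.

The leading terms of $F$ and $I$ in $z_0$ are
\[
\frac{p^{\ip\alpha\beta}}{\epsilon_1(\bar a,\bar b)}\,
z_0^{-\ip\alpha\beta}z_2^{\ip{\alpha-\alpha_{(0)}}\beta}
\qquad\mbox{and}\qquad z_0^{\ip\alpha\beta}\Y(a\times b,z_2).
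\]
Now $a\times b$ acts as $\epsilon_2(\bar a,\bar b)ab$, and
$\lambda_{\alpha+\beta}=\lambda_\alpha+\lambda_\beta
+\ip{\alpha_{(0)}-\alpha}\beta$. So by (\ref{tau}), $\tau(\bar a,\bar b)FI$
is a power series in $z_0$ with constant term $N_{a,b}(z_2,z_2)$. A power
series solution of (\ref{ode}) is determined by its constant term, and
(\ref{base2}) follows. \qed

\section{The Jacobi identity for relative twisted vertex operators}

Let $\delta(z)=\sum_{n\in\Z}z^n$, and for $0\le r<p$ put
\begin{gather*}
\delta_+=z_0^{-1}\delta\Bigl(\frac{z_1-z_2}{z_0}\Bigr),\qquad
\delta_-=z_0^{-1}\delta\Bigl(\frac{z_2-z_1}{-z_0}\Bigr),\\
\delta_r=\frac1p\,z_2^{-1}
\delta\Bigl(\omega^r\Bigl(\frac{z_1-z_0}{z_2}\Bigr)^{1/p}\Bigr).
\end{gather*}
We recall two standard facts, with their proofs. First,
\begin{equation}\label{three}
\delta_+-\delta_-=z_2^{-1}\delta\Bigl(\frac{z_1-z_0}{z_2}\Bigr)
=\sum_{r=0}^{p-1}\delta_r.
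\end{equation}
Indeed, the negative powers of $z_0$ cancel on the left. What remains is
$e^{-z_0\partial/\partial z_1}$ applied to
$(z_1-z_2)^{-1}-(-z_2+z_1)^{-1}=z_2^{-1}\delta(z_1/z_2)$. The second equality
is a sum over roots of unity. Second, for $n\in\Z$,
\begin{equation}\label{subst}
\begin{gathered}
z_0^n\delta_+=(z_1-z_2)^n\delta_+,\qquad
z_0^n\delta_-=(-z_2+z_1)^n\delta_-,\\
z_1^{n/p}\delta_r=\omega^{-rn}(z_2+z_0)^{n/p}\delta_r.
\end{gathered}
\end{equation}
The first two formulas are shifts of the summation index. After applying
$e^{z_0\partial/\partial z_1}$, the third follows from the fact that
$z_1^{1/p}$ acts as $\omega^{-r}z_2^{1/p}$ on
$\delta(\omega^rz_1^{1/p}/z_2^{1/p})$.

The statement in [DL2] also involves
\[
G_{(\bar a,\bar b)}(z_1,z_2)=F_{(\bar a,\bar b)}(z_1,z_2)
\prod_{r=0}^{p-1}(z_1^{1/p}-\omega^{-r}z_2^{1/p})^{\ip{\bar a'}{\bar b'}}.
\]
We have $\prod_r((z_2+z_0)^{1/p}-\omega^{-r}z_2^{1/p})^c=z_0^c$. This is
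clear for $c=1$. It follows for all $c$ because the arguments of the numbers
$1-\omega^{-r}$ in (\ref{lead}) sum to zero, by conjugation. Hence
\begin{equation}\label{GF}
G_{(\bar a,\bar b)}(z_2+z_0,z_2)z_0^{-\ip{\bar a'}{\bar b'}}
=F_{(\bar a,\bar b)}(z_2+z_0,z_2).
\end{equation}

\begin{theo}\label{main}
{\rm ([DL2], Theorem 5.2)} Suppose that $u\in M(1)\otimes\iota(a)$ and
$v\in M(1)\otimes\iota(b)$, where $a,b\in\hat L$. Then
\begin{align}
&\delta_+\,F_{(\bar a,\bar b)}(z_1,z_2)\Y(u,z_1)\Y(v,z_2)
-\delta_-\,c_\nu(\bar a,\bar b)F_{(\bar b,\bar a)}(z_2,z_1)
\Y(v,z_2)\Y(u,z_1)\nonumber\\
&\quad=\sum_{r=0}^{p-1}\delta_r\,
G_{(\nu^r\bar a,\bar b)}(z_2+z_0,z_2)\,z_0^{-\ip{\nu^r\bar a'}{\bar b'}}\,
\Y(Y_*(\hat\nu^ru,z_0)v,z_2)\,\tau(\nu^r\bar a,\bar b)\label{jacobi}\\
&\qquad\qquad\cdot c_\nu(\bar a-\nu^r\bar a,\bar b)\,(\hat\nu^ra)^{-1}a\,
\Bigl(\frac{z_1-z_0}{z_2}\Bigr)^{\bar a'_{(0)}
+\ip{\bar a'_{(0)}}{\bar a'_{(0)}}/2-\ip{\bar a'}{\bar a'}/2}.\nonumber
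\end{align}
\end{theo}

\pf Let $J(u,v)$ be the left side minus the right side. For $g\in\h_*$ and
$n>0$, the operator $g(-n)$ commutes with $\Delta_z$ and with every
$Y_*(u,z)$, and $W_*$ and $Y_*$ vanish on its image. As $\h_*$ is
$\nu$-stable, every term of $J$ vanishes if $u$ or $v$ lies in $g(-n)V_L$. We
may therefore restrict $u$ and $v$ to the spaces generated from $\iota(a)$
and $\iota(b)$ by the operators $h(-n)$ with $h\in\h_*^\perp$.

\smallskip
{\em Reduction to $u=\iota(a)$, $v=\iota(b)$.} Put
$a_r=(\hat\nu^ra)^{-1}a$. Since $(\bar a_r)'_{(0)}=0$, this element preserves
each $T_\gamma$. Thus each of the $p+2$ terms of $J$ is one of the functions
in Proposition \ref{two}, multiplied by a factor which is independent of $u$
and $v$ and commutes with all $h^\nu(m)$. By (\ref{subst}), the
$\delta$-function in this factor makes exactly the substitution in $R$ that
the proposition requires.

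All these products exist and are associative. For a fixed power of $z_0$, the
factors of the first term are lower truncated in $z_2$, and those of the
second in $z_1$. The factors of the other terms are lower truncated in $z_0$.
In each case the coefficients in that variable, except those of $\delta_r$,
are finite sums of monomials.

It follows that $J$ satisfies (\ref{R1}) and (\ref{R2}), with $z_0,z_1,z_2$
independent. For $n>0$, the coefficient of $s^{n-1}$ in $h_z^-(s)$ is
\[
z^\mu h(-n)+\sum_{j>0}\binom\mu jz^{\mu-j}h(-n+j),
\]
while $h_z^+$ does not raise degrees. So for homogeneous $u$ and $v$, the
recursions express $z_1^\mu J(h(-n)u,v)$ and $z_2^\mu J(u,h(-n)v)$ linearly in
terms of values of $J$ on pairs of total degree less than
$n+\deg u+\deg v$. The eigenvectors $h$ span $\h_*^\perp$. By induction on
the total degree, it remains to show that $J(\iota(a),\iota(b))=0$.

\smallskip
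{\em The case $u=\iota(a)$, $v=\iota(b)$.} By (\ref{base1}), the left side of
(\ref{jacobi}) is $(\delta_+-\delta_-)N_{a,b}(z_1,z_2)$. By (\ref{GF}) and
(\ref{base2}), the $r$th term on the right is
\[
\delta_r\,N_{\hat\nu^ra,b}(z_2+z_0,z_2)\,c_\nu(\bar a_r,\bar b)\,a_r
\Bigl(\frac{z_1-z_0}{z_2}\Bigr)^{\lambda_\alpha}.
\]
We compare this with $\delta_rN_{a,b}(z_1,z_2)$ factor by factor. The
constant in (\ref{N}) and the exponent $\lambda_\alpha$ are unchanged by
$\nu$. The group elements give
\[
c_\nu(\bar a_r,\bar b)(\hat\nu^ra)\,b\,a_r=(\hat\nu^ra)\,a_r\,b=ab.
\]
The substitution $z_1^{1/p}=\omega^{-r}(z_2+z_0)^{1/p}$, allowed by
(\ref{subst}), turns $E^\pm(\alpha,z_1)$ into $E^\pm(\nu^r\alpha,z_2+z_0)$.
Finally, since $(z_1-z_2-z_0)\delta_r=0$,
\[
\delta_r\,(z_2+z_0)^{\lambda_\alpha}
\Bigl(\frac{z_1-z_0}{z_2}\Bigr)^{\lambda_\alpha}
=\delta_r\,z_1^{\lambda_\alpha}
\Bigl(1+\frac{z_0(z_1-z_2-z_0)}{z_1z_2}\Bigr)^{\lambda_\alpha}
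=\delta_r\,z_1^{\lambda_\alpha}.
\]
So the $r$th term is $\delta_rN_{a,b}(z_1,z_2)$, and (\ref{three}) gives
$J(\iota(a),\iota(b))=0$. \qed

\begin{rem}{\rm
Two points of notation in [DL2] need a comment. The function $\epsilon_1$ is
printed there without the primes that appear in (\ref{sigma}). This makes no
difference when $\h_*=0$, and the proof in [DL2] uses the primed version. The
primes are needed: when $\h_*=\h$ and $T\ne0$, identity (\ref{jacobi}) for
$u=\iota(a)$, $v=\iota(b)$ forces $\epsilon_1=1$. Also, our
$(\hat\nu^ra)^{-1}a$, computed in $\hat L_\nu$, is written there as
$(\hat\nu^ra^{-1})a$. With our reading, $\hat\nu$ need not be an automorphism
of $\hat L_\nu$.}
\end{rem}

\begin{rem}{\rm
The equivalent residue form of the theorem in [DL2] is obtained by taking the
coefficient of $z_0^{-n-1}$ in (\ref{jacobi}). For $p=1$,
$\hat L_\nu=\hat L$ and $T=\C\{L\}$, multiplying (\ref{jacobi}) by
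$z_0^{\ip{\bar a'}{\bar b'}}$ gives the Jacobi identity for relative
untwisted vertex operators of [DL1]. That identity was not used above, so the
argument proves it as well.}
\end{rem}

\end{document}
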